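# Self-Deleting Graphs: Induced Paths and the Limits of Tractability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a self-deleting graph, visiting a vertex removes a prescribed set of at most $\mu$ edges. Dvořák et al. (ISAAC 2025) proved that finding an $s$-$t$ path in such a graph is FPT parameterized by $\mu$ together with any one of ten structural parameters. Each of these parameters bounds the length $d$ of a longest induced path. We prove that the problem is FPT parameterized by $\mu$ and $d$. The dependence on $d$ is Ackermannian, and this is necessary unless P = NP. Indeed, for $\mu=1$ the problem changes from polynomial to NP-hard at $d=2\alpha(n)\pm O(1)$, where $\alpha$ is the inverse Ackermann function.

We then classify the problem on every graph class defined by finitely many forbidden induced subgraphs. With $\mu$ as the parameter, it is polynomial, or NP-complete and FPT, or W[1]-hard and in XP, or para-NP-hard, and we characterize each case. We also prove the conjecture of Dvořák et al. that a path on at most $k$ vertices can be found deterministically in $2^{O(k\log\mu)}\operatorname{poly}(n)$ time.

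## 1 Introduction

A vehicle that drills or harvests changes the terrain as it moves, so the routes open to it depend on where it has been. Carmesin et al. [4] model this by a *self-deleting graph*: a graph $G$ with a function $f\colon V(G)\to 2^{E(G)}$, where the edges of $f(v)$ disappear once $v$ is visited. Let $\mu$ be the largest size of a set $f(v)$.

Dvořák, Knop, Opler, Pokorný, Suchý, and Szilágyi [8] studied reachability in this model. Their problem, Self-Deleting $s$-$t$-path, which we abbreviate to SD-Path, is NP-hard already for $\mu=1$. Their main positive result is that it is FPT parameterized by $\mu$ and the number $k$ of vertices of the path. They deduce that it is FPT parameterized by $\mu$ and any one of vertex cover number, vertex integrity, treedepth, distance to clique, cluster vertex deletion number, neighborhood diversity, distance to cograph, modular-width, maximum induced matching, and shrub-depth.

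In this paper, we identify the common reason for these results and determine how far tractability extends.

**Related work.** For the dense parameters above, the algorithms of [8] rest on lower bounds for the number of edges of a traceable graph, proved class by class in [7]. Galvin, Rival, and Sands [11] showed that a large traceable graph has a long induced path or a large biclique. This does not suffice here, because a graph of bounded average degree can contain large bicliques. We use instead the inverse-Ackermann trade-offs for range queries, due to Yao [16] and to Alon and Schieber [1]. Both recursions in Theorem 4.2 are adapted from [1]. We add control over all induced paths, and we keep the constants independent of the level of the hierarchy.

Our derandomization follows the hashing approach to lopsided universal sets of Gabizon, Lokshtanov, and Pilipczuk [10]; see also Bshouty and Gabizon [3]. Our classification uses the excluded ladder theorem of Huynh et al. [12], the treewidth dichotomy of Lozin and Razgon [13], and the algorithm for cactus graphs from [8].

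**Our results.** In Section 3, we give a polynomial-time algorithm for graphs that lack one of two chain-like subgraphs (Theorem 3.6).

In Section 4, we first obtain a deterministic $2^{O(k\log\mu)}(n+m)\log n$ algorithm (Theorem 4.1), as conjectured in [8]. We then prove that SD-Path and its shortest-path variant are FPT parameterized by $\mu$ and an upper bound on the length of induced paths (Theorem 4.3). This covers every parameter that is monotone under induced subgraphs and unbounded on paths, and in particular the ten above. The proof determines how long a shortest solution can be; see Table 1. Theorem 4.4 gives matching NP-hardness thresholds. Unless P = NP, the parameter dependence cannot be primitive recursive, and it cannot be elementary even on $P_6$-free graphs.

| forbidden induced path | maximum length of a shortest solution |
|---|---|
| $P_3$ | $\Theta(\mu)$ |
| $P_4$ | $2^{\Theta(\mu)}$ |
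| $P_5$ | $2^{2^{\Theta(\mu)}}$ |
| $P_6$ or $P_7$ | a tower of twos of height $\Theta(\mu)$ |
| $P_{d+2}$ with $d\ge4$ | $A_{\lfloor d/2\rfloor}(\Theta(\mu))$ |

*Table 1. The bounds of Theorem 4.3 for large $\mu$, with absolute implied constants. Here $A_j$ is the $j$-th Ackermann function. The upper bounds in the first two rows are from [8].*

In Section 5, we classify SD-Path on all classes defined by finitely many forbidden induced subgraphs (Theorem 5.1). None of our lower bounds uses the Exponential Time Hypothesis.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $g^{(i)}$ for the $i$-fold iterate of a function $g$.

**Graph theory.** Graphs are finite, simple, and undirected. The input graph has $n$ vertices and $m$ edges. The path on $\ell$ vertices is $P_\ell$, and $\operatorname{lip}(G)$ is the number of edges of a longest induced path of $G$. A graph is *traceable* if it has a Hamiltonian path. It is *$\mathcal F$-free* if it has no induced subgraph in $\mathcal F$. A *cactus* is a connected graph whose blocks are edges or cycles. The closed neighborhood of a subgraph $Q$ is $N[Q]$.

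**Self-deleting graphs.** A walk $(v_1,e_1,\dots,e_{k-1},v_k)$ in $(G,f)$ is *conforming* if $e_i\notin f(v_j)$ whenever $j\le i$. Cutting out closed subwalks turns a conforming walk into a conforming path with the same ends. SD-Path asks whether a conforming $s$-$t$ path exists. Shortest SD-Path asks for one on at most $k$ vertices.

We assume $\mu\ge1$ and read $\log\mu$ as $\log\max\{\mu,2\}$. We put $|f|=\sum_v|f(v)|$. When we pass to a subgraph, we restrict $f$ to it. The following is essentially from [8].

**Observation 2.1.** *Let $P=(v_1,\dots,v_k)$ be a shortest conforming $s$-$t$ path and let $p\in[k]$. At most $(\mu+1)p$ edges of $G[V(P)]$ meet $\{v_1,\dots,v_p\}$, and fewer than $(\mu+1)p$ have both ends there.*

*Proof.* Each chord $v_iv_j$ with $j>i+1$ lies in $f(v_1)\cup\dots\cup f(v_i)$. Otherwise it gives a shorter conforming path. ∎

**Ackermann functions.** Let $A_1(x)=2^x$ and $A_{j+1}(x)=A_j^{(x)}(1)$ for integers $x\ge0$. We use these standard facts:

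- $A_j(x+1)\ge2A_j(x)$ and $A_j(x)\ge2^x$;
- $A_j(x+1)\ge2^{A_j(x)}$ for $j\ge2$;
- $A_{j+1}(3)=A_j(4)$, and $j\mapsto A_j(3)$ eventually exceeds every primitive recursive function.

Put
$$T_1(x)=x,\qquad T_2(x)=2^x,\qquad T_3(x)=2^{2^x},\qquad T_d(x)=A_{\lfloor d/2\rfloor}(x)\quad(d\ge4).$$
The inverse functions are $\lambda_d(n)=\min\{x\ge1:T_d(x)\ge n\}$ and $\alpha(n)=\min\{j\ge1:A_j(3)\ge n\}$.

## 3 Classical Complexity

Two kinds of subgraphs govern the complexity of SD-Path. One can encode a variable and the other a clause.

**Definition 3.1.** A *ring* is a cycle with two *terminals* that are not consecutive on it. A *theta* is a union of three internally disjoint paths with common ends, with any two distinct vertices as *terminals*. Rings and thetas are called *beads*.

A *chain* consists of disjoint beads $B_1,\dots,B_q$ and disjoint paths that join the second terminal of $B_i$ to the first terminal of $B_{i+1}$ for each $i<q$. The inner vertices of these paths lie in no bead. The chain *starts* at the first terminal of $B_1$ and *ends* at the second terminal of $B_q$. A *mixed $\ell$-chain* has $\ell$ rings followed by $\ell$ thetas.

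A graph is *$\ell$-rich* if it contains a chain of $\ell$ rings and a chain of $\ell$ thetas. These subgraphs need not be induced or disjoint.

A subdivision of the $2\times3\ell$ grid is $\ell$-rich. To see this, cut it into $2\times3$ pieces with their top corners as terminals. Each piece is a theta whose outer cycle is a ring.

### 3.1 Two tools for hardness

By Tovey [15], satisfiability is NP-hard for CNF formulas with at most three literals per clause and at most two occurrences of each literal. The next reduction generalizes one from [8].

**Lemma 3.2.** *Let $\varphi$ be such a formula with at most $\ell$ variables and at most $\ell$ clauses, and let $M$ be a mixed $\ell$-chain. In polynomial time, one can compute an equivalent instance of SD-Path with $\mu\le2$ on a spanning subgraph of $M$, where $s$ and $t$ are the start and end of $M$. If both arcs of every ring have at least two inner vertices, then $\mu=1$.*

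*Proof.* In each theta, we choose one edge on each of its three paths so that these edges separate the terminals. Let $x,y$ be the common ends of the paths and let $a,b$ be the terminals. If $a$ and $b$ lie on one path, cut that path between them. Otherwise cut the path of $a$ between $a$ and $y$, and the path of $b$ between $x$ and $b$. Choose the remaining edges arbitrarily. Removing all three edges leaves exactly two components, so any one of them reconnects the terminals.

Give each clause its own theta. Assign its literals to distinct chosen edges, and remove the unassigned chosen edges of that theta. Give each variable its own ring, with one arc for each truth value. The inner vertices of an arc delete the at most two edges of the literal that this value falsifies, one each if possible.

An $s$-$t$ path uses exactly one arc of each ring. It can then cross all thetas if and only if the corresponding assignment satisfies $\varphi$. ∎

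Let $M_\ell$ be the following mixed $\ell$-chain. Its rings are 6-cycles with opposite terminals, its thetas are copies of $K_{2,3}$ with the degree-3 vertices as terminals, and its joining paths are single edges. We call the resulting instances *standard*. SD-Path is NP-hard on standard instances, which are bipartite and have $\mu=1$.

The second tool embeds an instance into a larger graph. A path leading to the instance deletes all unwanted edges in time, provided that we start at a suitable point on it.

**Lemma 3.3.** *Let $(G_0,f_0,s_0,t)$ be an instance with parameter $\mu_0$, and let $G\supseteq G_0$. Let $R=(u_1,\dots,u_r)$ be a path of $G-V(G_0)$ with $u_rs_0\in E(G)$. Put*
$$U=E(G)\setminus\bigl(E(G_0)\cup E(R)\cup\{u_rs_0\}\bigr),$$
*and let $c\ge3|U|/r$ be an integer. In polynomial time, one can compute an instance on an induced subgraph of $G$ containing $G_0$, with $s\in V(R)$ and $\mu\le\max\{\mu_0,c\}$. Its conforming $s$-$t$ paths are exactly those that follow $R$ to $u_r$, step to $s_0$, and continue along a conforming path of $(G_0,f_0)$.*

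*Proof.* For $i<r$, let $U_i$ be the set of edges of $U$ at $u_i$, and let $U_r=U$. Put $\sigma_i=|U_1|+\dots+|U_i|-ci$. Then $\sigma_0=0$ and $\sigma_r\le3|U|-cr\le0$. So the maximum of $\sigma_0,\dots,\sigma_r$ is attained at some $j<r$, and
$$|U_{j+1}|+\dots+|U_i|\le c(i-j)\qquad\text{for all } i>j.$$

Remove $u_1,\dots,u_j$ and set $s=u_{j+1}$. List the edges of $U_{j+1},\dots,U_r$ in this order. Let $u_{j+1}$ delete the first $c$ entries, $u_{j+2}$ the next $c$, and so on, ignoring edges that no longer exist. Keep $f_0$ on $G_0$, and let all other vertices delete nothing.

By the displayed inequality, all of $U_i$ is deleted once $u_{j+1},\dots,u_i$ have been visited. A conforming path is therefore forced along $R$ to $s_0$, and from there it can use only $G_0$. The vertices of $R$ delete no edge outside $U$, which gives the converse. ∎

### 3.2 Graphs that are not rich

A triple $(B,a,b)$ is *nested* if the graph $B$ has a Hamiltonian $a$-$b$ path in whose order no two edges $xx'$ and $yy'$ satisfy $x<y<x'<y'$.

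**Lemma 3.4.** *If $(G,s,t)$ is nested and the order is given, then SD-Path is solvable in polynomial time.*

*Proof.* If $xy$ is an edge, then no edge joins the open interval $(x,y)$ to a vertex outside $[x,y]$. It follows that every $s$-$t$ path is increasing. Indeed, its first backward step would enter such an interval after both ends had been visited, and the path could not leave it.

Suppose a conforming $s$-$t$ path has reached $x\ne t$, and let $y$ be the largest vertex for which the edge $xy$ is still available. The next vertex lies in $(x,y]$, so the path must visit $y$. Replacing its part between $x$ and $y$ by the edge $xy$ keeps it conforming. Thus always taking the longest available forward edge finds a solution if there is one. ∎

Call $(B,a,b)$ *ring-simple* if it is nested, and *theta-simple* if $B$ is an edge or a cycle. For $\tau\in\{\text{ring},\text{theta}\}$, a *$\tau$-link* in $(B,a,b)$ is a bead of type $\tau$ together with two disjoint paths from its terminals to $a$ and $b$. These paths may be trivial, and they meet the bead only in the terminals.

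**Lemma 3.5.** *Let $B$ be an edge or a 2-connected graph, and let $a\neq b$ be vertices of $B$. For either $\tau$, one can in polynomial time find a $\tau$-link or certify that $(B,a,b)$ is $\tau$-simple.*

*Proof.* For thetas, suppose $B$ is neither an edge nor a cycle. A cycle through $a$ and $b$, together with one ear, is a theta with terminals $a,b$.

For rings, we treat more generally every connected $B$ in which each edge lies on an $a$-$b$ path. We use induction on the number of edges. A single edge is nested. If $B$ has several blocks, they form a sequence from $a$ to $b$. A link in one block extends to a link in $B$, and nested orders of all the blocks concatenate.

Let $B$ be 2-connected. If $ab\notin E(B)$, any cycle through $a$ and $b$ is a ring. Otherwise every other edge lies on a cycle with $ab$, so induction applies to $B-ab$. Restoring $ab$ preserves both links and nested orders. ∎

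**Theorem 3.6.** *For every fixed $\ell$, SD-Path is solvable in polynomial time on graphs that are not $\ell$-rich, with no restriction on $\mu$.*

*Proof.* Say that the graph without vertices has *depth* $0$. A graph has depth at most $D$ if each of its blocks $B$ has a vertex $x$ such that $B-x$ has depth at most $D-1$. For fixed $D$, such vertices can be found in polynomial time by following the definition.

Huynh et al. [12, Theorem 1] prove the following. Graphs excluding a fixed $2\times q$ grid as a minor can be colored with boundedly many colors so that every connected subgraph without a cut vertex has a uniquely colored vertex. Such a coloring bounds the depth. The input graph $G$ has no subdivision of the $2\times3\ell$ grid. This grid is subcubic, so it is not a minor of $G$ either. Hence the depth of $G$ is bounded in terms of $\ell$.

Fix $\tau$ such that $G$ has no chain of $\ell$ beads of type $\tau$. A *template* from $u$ to $v$ is a sequence of $\tau$-simple triples $(B_i,a_i,b_i)$, $i\in[q]$, with $B_i\subseteq G$, $a_1=u$, $b_i=a_{i+1}$, and $b_q=v$. The graphs $B_i$ may overlap. The template *covers* every concatenation of $a_i$-$b_i$ paths of the $B_i$. The empty template covers the trivial path.

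*Claim. For fixed $D$, given $H\subseteq G$ of depth at most $D$ and $u,v\in V(H)$, one can list in polynomial time templates that together cover all $u$-$v$ paths of $H$.*

We use induction on $D$. We may assume that $u$ and $v$ are distinct and lie in one component. All $u$-$v$ paths traverse the same sequence of blocks, with the same entry and exit vertices. Apply Lemma 3.5 to each block. Fewer than $2\ell$ blocks yield a link, since otherwise every second link would give a chain of $\ell$ beads of type $\tau$. Keep the other blocks as simple triples.

For a block $(B,a,b)$ with a link, find $x$ such that $B-x$ has depth at most $D-1$. An $a$-$b$ path of $B$ consists of at most two edges at $x$ and at most two paths of $B-x$. Try all choices of these edges, and cover the remaining paths by induction. Single edges are simple, so this gives a polynomial list for $B$. Combining fewer than $2\ell$ such lists proves the claim.

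Apply the claim to $G,s,t$. We need not know $\tau$: we try both types and abandon a run that meets $2\ell$ links in one sequence of blocks.

For each template, form a graph $G^*$ from disjoint copies of the $B_i$ by identifying the copies of $b_i$ and $a_{i+1}$. Let every copy of a vertex $v$ delete all copies of the edges in $f(v)$. A conforming path of $G^*$ projects to a conforming walk of $G$. Conversely, a conforming path of $G$ covered by the template lifts to a conforming path of $G^*$. It therefore suffices to solve the instances $G^*$.

For rings, $G^*$ is nested and Lemma 3.4 applies. For thetas, $G^*$ is a cactus, and SD-Path on cactus graphs is solvable in linear time [8]. ∎

## 4 Parameterized complexity

### 4.1 A deterministic algorithm for $k$ and $\mu$ combined

We use four known tools.

1. One can construct, in $z^{O(1)}m\log m$ time, $z^{O(1)}\log m$ maps $[m]\to[z^2]$ such that every set of size at most $z$ is mapped injectively by one of them [2, 14].
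2. One can construct, in $2^{O(q)}u\log u$ time, $2^{O(q)}\log u$ maps $[u]\to[q]$ with the same property for sets of size at most $q$ [14].
3. There is an explicit family of $z^{O(1)}$ maps $[z^2]\to[z]$ in which any two distinct elements collide under at most a $1/z$ fraction of the maps [5].
4. Given $\chi\colon E(G)\to[q]$, call a path *$\chi$-compliant* if $\chi(e_i)\notin\chi(f(v_j))$ whenever $j\le i$. A $\chi$-compliant $s$-$t$ path on at most $k$ vertices can be detected in $O(2^q(n+m+|f|))$ time [8].

**Theorem 4.1.** *Shortest SD-Path is solvable deterministically in $2^{O(k)}\mu^{k+O(1)}(n+m)\log n$ time, and hence in $2^{O(k\log\mu)}(n+m)\log n$ time.*

*Proof.* Let $z=k(\mu+1)$. Enumerate all combinations of

- a map $\rho\colon E(G)\to[z^2]$ from tool 1,
- a map $g\colon[z^2]\to[z]$ from tool 3,
- a set $S\subseteq[z]$ of size at most $k$, and
- a map $\psi\colon[z^2]\to[2k]$ from tool 2.

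For each combination, keep only the edges $e$ with $g(\rho(e))\in S$. Color them by $\chi=\psi\circ\rho$ and apply tool 4. Any path found is conforming.

Conversely, let $P$ be a solution. Put $X=E(P)$ and $Y=\bigcup_{v\in V(P)}f(v)\setminus X$. Some $\rho$ is injective on $X\cup Y$. By averaging, for some $g$ at most $|X||Y|/z\le k$ pairs in $X\times Y$ collide under $g\circ\rho$. For $S=g(\rho(X))$, we keep all of $X$ and at most $k$ edges of $Y$. Some $\psi$ gives these at most $2k$ edges distinct colors. Then $P$ is $\chi$-compliant in the restricted instance.

There are at most $(\mathrm e(\mu+1))^k$ sets $S$, and $|f|\le\mu n$. The running time follows. ∎

A graph with vertex cover number $\operatorname{vcn}$ has no path on more than $2\operatorname{vcn}+1$ vertices. We thus also obtain the deterministic $2^{O(\operatorname{vcn}\log\mu)}\operatorname{poly}(n)$ algorithm asked for in [8].

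### 4.2 Parameterization by induced path length and $\mu$ combined

We first determine how sparse a traceable graph without long induced paths can be.

**Theorem 4.2.** *Let $d,x\ge1$ be integers.*

*a) Every traceable graph $G$ with $\operatorname{lip}(G)\le d$ and $n\ge T_d(40x)$ vertices has at least $xn$ edges.*

*b) For every $n\le T_d(x)$, there is a traceable $n$-vertex graph $G$ with $\operatorname{lip}(G)\le d$ and at most $6xn$ edges. It can be constructed, together with a Hamiltonian path, in time polynomial in $n+d+x$.*

*Proof of a).* Call a graph on $[n]$ a *$d$-hop graph* if any two vertices are joined by a monotone path with at most $d$ edges. Every interval of a $d$-hop graph induces a $d$-hop graph. Number $G$ along a Hamiltonian path. A shortest monotone path between two vertices is induced, so $G$ is a $d$-hop graph.

We define numbers $c_d(x)$ such that every $d$-hop graph on $n\ge c_d(x)$ vertices has at least $xn$ edges. The value $c_0(x)=2$ works vacuously. The value $c_1(x)=2x+1$ works because 1-hop graphs are complete. For $d\ge2$, let
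$$b_0=1,\qquad b_{i+1}=2b_i\,c_{d-2}(b_i),\qquad c_d(x)=b_{8x}.$$

Cut a $d$-hop graph on $n=b_{i+1}$ vertices into consecutive *segments* of size $b=b_i$. We claim that at least $n/4$ edges join different segments. Call a vertex *local* if all its neighbors lie in its own segment. If at least half of the segments have no local vertex, then $n/2$ vertices are incident to such edges and the claim holds.

Otherwise $q\ge n/(2b)=c_{d-2}(b)$ segments contain a local vertex. Group all segments into $q$ intervals, each containing exactly one of these, and contract the intervals. A monotone path between local vertices of different segments loses its first and last edges in the contraction. The contracted graph is therefore a $(d-2)$-hop graph. It has at least $bq\ge n/2$ edges, which proves the claim.

By induction on $i$, a $d$-hop graph on $b_i$ vertices has at least $ib_i/4$ edges. For any $n\ge b_i$, disjoint intervals of size $b_i$ cover at least $n/2$ vertices and so give $in/8$ edges. This justifies the choice of $c_d(x)$.

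It remains to show that $c_d(x)\le T_d(40x)$, which is clear for $d=1$. For $d=2$, we have $c_2(x)=2^{16x}$. For $d=3$, we have $6b_{i+1}\le(6b_i)^2$, so $c_3(x)\le2^{2^{8x+2}}\le 2^{2^{10x}}$.

Let $d\ge4$, and put $j=\lfloor d/2\rfloor$ and $A=A_{j-1}$. By the last two estimates or by induction, $c_{d-2}(b)\le A(2^{10b})$. Since $A^{(3)}(b)\ge2^{2^{2^b}}\ge16b$ for $b\ge1$, we get
$$2b\,c_{d-2}(b)\le2^bA(2^{10b})\le A(2^{10b}+b)\le A(2^{16b})\le A^{(5)}(b).$$
Hence $b_i\le A^{(5i)}(1)=A_j(5i)$, and $c_d(x)\le A_j(40x)$. ∎

*Proof of b).* All graphs below have the Hamiltonian path $1,\dots,n$. For $d=1$, take a clique. For $d=2$, make a middle vertex universal and recurse on the two sides, each of size at most $n/2$. This uses at most $n\log_2n$ edges. An induced path either lies in one side, or contains the universal vertex and has at most two edges.

For $d\ge3$, we use the following step with a parameter $y$. Call the multiples of $y$ *hubs*, and the maximal intervals without hubs *gaps*. Place a traceable graph with $\operatorname{lip}\le d-2$ on the hubs, so that consecutive hubs are adjacent. Place a traceable graph with $\operatorname{lip}\le d$ on each gap. Join each gap completely to the at most two hubs next to it.

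The result has $\operatorname{lip}\le d$. Indeed, let $Q$ be an induced path not contained in a gap, and let $v$ be a vertex of $Q$ in a gap $B$. Then $Q$ contains a hub $u$ next to $B$. This hub is adjacent to $v$ and to every other neighbor of $v$, so $v$ is an end of $Q$. Thus all inner vertices of $Q$ are hubs, and $Q$ has at most $d$ edges.

If the hub graph has at most $n$ edges, the step adds at most $3n$ edges to those inside the gaps. We choose $y$ accordingly.

For $d=3$, we show by induction on $x\ge0$ that $(3x+1)n$ edges suffice when $n\le2^{2^x}$. The case $x=0$ is trivial. For $x\ge1$, take $y=2^{2^{x-1}}$ and a clique on the hubs. There are $q\le n/y\le y$ hubs, so this clique has at most $qy\le n$ edges.

For $d=2j\ge4$, we show by induction on $x\ge0$ that $(3x+3)n$ edges suffice when $n\le6A_j(x)$. For $x=0$, take a clique. For $x\ge1$, put $a=A_j(x-1)$ and $y=6a$. The number of hubs is
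$$q\le n/(6a)\le A_j(x)=T_{d-2}(a).$$
By the statement for $d-2$, the hub graph needs at most $6aq\le n$ edges.

Both bounds are at most $6xn$ for $x\ge1$. For odd $d\ge5$, use the graph for $d-1$. Ackermann values need only be computed until they exceed $n$, and each step partitions the vertices among its recursive calls. The construction therefore takes polynomial time. ∎

**Theorem 4.3.** *Let $d\ge1$.*

*a) If $\operatorname{lip}(G)\le d$, then every shortest conforming $s$-$t$ path has fewer than $K=T_d(80\mu)$ vertices. Given $d$, both SD-Path and Shortest SD-Path are solvable deterministically in $2^{O(K\log\mu)}(n+m)\log n$ time. In particular, they are FPT parameterized by $d$ and $\mu$ combined.*

*b) For every $x\ge2$, there is a yes-instance with $\operatorname{lip}(G)\le d$ and $\mu\le36x$ whose only conforming $s$-$t$ path has more than $T_d(x)/2$ vertices.*

*Proof.* For a), a shortest conforming path on $k$ vertices induces fewer than $2\mu k$ edges by Observation 2.1. Apply Theorem 4.2 a) with $x=2\mu$, and then Theorem 4.1.

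For b), take the graph of Theorem 4.2 b) with $n=T_d(x)$. Let $R$ consist of the first $\lceil n/2\rceil$ vertices of its Hamiltonian path. Let $G_0$ be the rest of that path, with no deletions and with its ends as $s_0$ and $t$. Apply Lemma 3.3 with $c=36x$. ∎

### 4.3 The Ackermannian dependence is necessary

**Theorem 4.4.** *There is an absolute constant $C$ such that the following hold.*

*a) For $\mu=1$, SD-Path is solvable in polynomial time when $\operatorname{lip}(G)\le2\alpha(n)-5$, and NP-hard when $\operatorname{lip}(G)\le2\alpha(n)+C$.*

*b) For fixed $d\ge4$ and $\operatorname{lip}(G)\le d$, SD-Path is solvable in polynomial time when $\mu\le\lambda_d(n)/C$, and NP-hard when $\mu\le C\lambda_d(n)$.*

*Proof.* The algorithms are those of Theorem 4.3. In a), put $d=2\alpha(n)-5$ and $j=\lfloor d/2\rfloor=\alpha(n)-3$. We may assume $j\ge2$, since otherwise $n$ is bounded. Then $K=A_j(80)$ satisfies
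$$2^K\le A_j(81)\le A_j(A_j(4))=A_{j+2}(3)<n.$$
In b), if $C\ge83$, then $80\mu+2<\lambda_d(n)$. Hence $2^{K\log\mu}\le2^{2^K}\le T_d(80\mu+2)<n$.

For hardness, take a standard instance on $G_0\subseteq M_\ell$. Let $N$ be the number of distance layers of $M_\ell$ from its start. Each layer has at most three vertices. For $d$ and $x$ with $T_d(x)\ge2N$, take the graph of Theorem 4.2 b) on $2N$ vertices. Replace each of its last $N$ vertices by three pairwise adjacent twins, and call the result $G$.

An induced path on at least three vertices contains no adjacent twins, so $\operatorname{lip}(G)\le d$. Moreover, $|E(G)|\le9\cdot12xN+3N\le111xN$. We embed the layers of $M_\ell$ into the triples, in order. The first $N$ vertices form a path $R$ that ends at a neighbor of $s_0$.

For b), take $x=\lambda_d(2N)$ and apply Lemma 3.3. The resulting instance has $n\ge N$ vertices and $\mu\le333x\le666\lambda_d(n)$.

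For a), take $x=3$ and $d=2\alpha(2N)$, so that $|E(G)|\le333N$. For each of the $N$ edges along $R$ and on to $s_0$, add a parallel path with $1000$ new inner vertices. An induced path cannot traverse an added path completely, because the ends of that path are adjacent. New vertices thus occur only at the two ends of an induced path, and $\operatorname{lip}\le d+2000$.

Reroute $R$ through all the added paths. It now has at least $1000N$ vertices, while $|U|\le333N$. Lemma 3.3 applies with $c=1$. Finally, $d\le2\alpha(n)+2$ because $n\ge N$. ∎

The next consequence is in the spirit of the lower bounds of Frick and Grohe [9] for model checking.

**Corollary 4.5.** *Assume P ≠ NP. Even for $\mu=1$, SD-Path on graphs with $\operatorname{lip}(G)\le d$ has no $g(d)n^{O(1)}$ algorithm with $g$ primitive recursive. On $P_6$-free graphs, it has no $g(\mu)n^{O(1)}$ algorithm with $g$ elementary.*

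*Proof.* We may assume that $g$ is nondecreasing. For large $n$, we would have $g(2\alpha(n)+C)\le A_{\alpha(n)-1}(3)<n$ in the first case, and $g(C\lambda_4(n))\le A_2(\lambda_4(n)-1)<n$ in the second. An NP-hard case of Theorem 4.4 would then be solvable in polynomial time. ∎

## 5 Finitely many forbidden induced subgraphs

In this section, $\mathcal F$ is a fixed finite set of graphs, and $\mathcal C$ is the class of $\mathcal F$-free graphs. We consider three increasingly strong conditions. Each asks that, for every $\ell$, the class $\mathcal C$ contain a *connected* graph $G$ with the stated property.

- **(C1)** $G$ is $\ell$-rich.
- **(C2)** $G$ is $\ell$-rich and has an induced $P_\ell$.
- **(C3)** $G$ has an induced path $Q$ on $\ell$ vertices such that $G-N[Q]$ is $\ell$-rich.

**Theorem 5.1.** *On $\mathcal C$, SD-Path is*

*a) NP-complete if (C1) holds, and solvable in polynomial time otherwise;*

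*b) W[1]-hard parameterized by $\mu$ if (C2) holds, and FPT otherwise;*

*c) NP-complete for some constant bound on $\mu$ if (C3) holds, and in XP parameterized by $\mu$ otherwise.*

All four resulting cases occur. Graphs of maximum degree at most two fail (C1). Cographs satisfy only (C1). Subcubic graphs satisfy (C3). Finally, complete joins of a clique with a graph of maximum degree at most two satisfy (C2) but not (C3). This last class has finitely many obstructions, since it is defined by the condition that no non-universal vertex has three non-universal neighbors.

### 5.1 Algorithms

We may assume that $G$ is connected. If (C1) fails, Theorem 3.6 applies. If (C2) fails at $\ell$, we test for an induced $P_\ell$ by brute force. If there is none, we use Theorem 4.3. If there is one, then $G$ is not $\ell$-rich and we use Theorem 3.6.

Suppose that (C3) fails at $\ell$. Put $p=T_\ell(80\mu)$ and $z=(\mu+2)p$. We first look for a solution on at most $p$ vertices. Suppose that a shortest solution $P$ is longer. By Observation 2.1 and Theorem 4.2 a), its first $p$ vertices contain an induced path $Q$ on $\ell$ vertices. By Observation 2.1 again, the set $Z=N[Q]\cap V(P)$ has size at most $z$.

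Try every induced $\ell$-vertex path $Q$ and every $Z\subseteq N[Q]$ with $|Z|\le z$, and form $G'=G-(N[Q]\setminus Z)$. One of these graphs contains $P$. The graph $G'-Z=G-N[Q]$ is not $\ell$-rich. Any chain of $(z+1)\ell$ beads has a subchain of $\ell$ beads avoiding $Z$, so $G'$ is not $(z+1)\ell$-rich. Theorem 3.6 solves each of these instances in polynomial time for fixed $\mu$. This proves the algorithmic statements of Theorem 5.1.

### 5.2 Hardness

The conditions supply witnesses of uncontrolled size, while reductions need small ones. We obtain these by a standard pumping argument. Recall that $\mathrm{MSO}_2$ logic allows quantification over sets of vertices and edges. Since $\mathcal F$ is finite, it can express membership in $\mathcal C$.

**Lemma 5.2.** *Fix $w$ and an $\mathrm{MSO}_2$ formula $\phi$ with free set variables, among them vertex sets $X_1,X_2$. Suppose that for every $N$, the formula has a model of treewidth at most $w$ with $|X_1|,|X_2|\ge N$. Then such a model with $O(N)$ vertices and edges, including the values of all free variables, can be constructed in time polynomial in $N$.*

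*Proof.* Graphs of treewidth at most $w$ with marked sets are encoded by binary trees over a finite alphabet. In this encoding, each vertex corresponds to one node, which records its marks. By Courcelle's theorem [6], the encodings of simple graphs satisfying $\phi$ are recognized by a finite deterministic bottom-up tree automaton.

Fix an accepted tree in which $X_1$ and $X_2$ are sufficiently large. Descend from the root, always to a child with the most $X_1$-nodes in its subtree. A count $c$ drops to at least $(c-1)/2$ in one step, so the count takes more values than there are states. Two nodes of the descent therefore have the same state and different counts. The part of the tree between them contains an $X_1$-node and can be repeated without changing any state.

Find such a part for $X_2$ as well, and insert $N$ copies of each part above its top node. The new tree is accepted and has size $O(N)$. ∎

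**Lemma 5.3.** *A connected $(w+2)(2\ell+1)$-rich graph of treewidth at most $w$ contains a mixed $\ell$-chain.*

*Proof.* Cut the chain of rings into disjoint subchains $Y_1,\dots,Y_{w+2}$, and the chain of thetas into disjoint subchains $Z_1,\dots,Z_{w+2}$, each with $2\ell+1$ beads. Suppose every $Y_i$ meets every $Z_j$. Then the graphs $Y_i\cup Z_j$ are connected and pairwise intersect, so one bag of a tree decomposition meets them all. But any $w+1$ vertices miss some $Y_i$ and some $Z_j$, a contradiction.

Take disjoint $Y_i$ and $Z_j$, and join them by a shortest path. In each of the two, at least $\ell$ beads lie strictly on one side of the attachment vertex. These beads, connected through the attachment vertices and the path, form a mixed $\ell$-chain. ∎

We now consider a sparse and a dense source of hardness.

- **(S)** There is $r$ such that, for every $\ell$, some connected $\ell$-rich graph in $\mathcal C$ has no $K_{r,r}$ subgraph.
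- **(D)** For every $\ell$, some connected $G\in\mathcal C$ has an induced path $Q$ on $\ell$ vertices such that $G-N[Q]$ has a $K_{\ell,\ell}$ subgraph.

Let $h\ge2$ bound the number of vertices of every graph in $\mathcal F$.

**Lemma 5.4.** *If (S) holds, then SD-Path on $\mathcal C$ is NP-hard with $\mu=O(1)$.*

*Proof.* We first show that $\mathcal C$ contains arbitrarily rich connected graphs of bounded treewidth. A *tripod* is a forest whose components each have at most three leaves. By Lozin and Razgon [13], treewidth is bounded if we forbid, as induced subgraphs, a clique, a complete bipartite graph, a tripod, and the line graph of a tripod.

If $\mathcal F$ contains a tripod and the line graph of a tripod, this theorem applies to the witnesses of (S). If $\mathcal F$ contains no tripod, take long $2\times q$ grids with every edge subdivided $h$ times. Their induced subgraphs on at most $h$ vertices are tripods, so they belong to $\mathcal C$. If $\mathcal F$ contains no line graph of a tripod, the line graphs of these subdivided grids belong to $\mathcal C$ for the same reason. Both families have bounded treewidth and contain long $2\times q$ grids as minors, so they are arbitrarily rich.

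By Lemma 5.3, we may now apply Lemma 5.2 to the following property: the graph lies in $\mathcal C$, a marked subgraph is a chain whose rings precede its thetas, and $X_1,X_2$ are the sets of first terminals of its rings and of its thetas. With free variables for the beads, the terminals, and the joining paths, this property involves only degree and connectivity conditions, so it is expressible in $\mathrm{MSO}_2$.

For $N=2\ell$, we obtain a graph in $\mathcal C$ with $O(\ell)$ edges. Its last $\ell$ rings and first $\ell$ thetas form a mixed $\ell$-chain. The earlier rings supply a disjoint path $R$ on at least $\ell$ vertices that ends next to the start of this chain. Lemmas 3.2 and 3.3 complete the reduction. ∎

A *twin set* is a clique or an independent set whose vertices have the same neighbors outside the set. We use two facts about twin sets.

- A twin set of size at least $h$ in a graph of $\mathcal C$ can be enlarged arbitrarily without leaving $\mathcal C$, since a forbidden subgraph uses at most $h$ of its vertices.
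- Let $W$ be a vertex set of bounded size. In a sufficiently large biclique, one can choose sets $A,B$ of any prescribed size, one on each side and both outside $W$, that are twin sets of $G[A\cup B\cup W]$. This follows from Ramsey's theorem and the pigeonhole principle.

**Lemma 5.5.** *If (D) holds, then SD-Path on $\mathcal C$ is NP-hard with $\mu=O(1)$.*

*Proof.* Take a witness for a large $\ell$, and a shortest path $w_0,\dots,w_q$ from the biclique to $Q$. Then $q\ge2$. Among $w_1,\dots,w_q$, only $w_1$ has neighbors in the biclique. Among $w_0,\dots,w_{q-1}$, only $w_{q-1}$ has neighbors in $Q$.

Choose twin sets $A,B$ of size $h$ in the biclique with respect to $W=\{w_0,w_1\}$, with $A$ on the side opposite to $w_0$. Let $G'$ be induced by $A$, $B$, the path $w_0,\dots,w_q$, and $Q$. Removing $A\cup B\cup\{w_{q-1}\}$ leaves disjoint paths, so $G'$ has treewidth at most $2h+2$. Moreover:

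- $G'\in\mathcal C$;
- $A$ and $B$ are disjoint twin sets of size $h$, complete to each other, whose vertices have degree at most $2h+2$;
- a path $R$ of $G'-(A\cup B)$ ends at a neighbor of $A$.

Here $R$ can be chosen with at least $\ell/2$ vertices: follow the longer part of $Q$ to $w_q$, and continue to $w_0$. Apply Lemma 5.2 to the three properties, with $X_1=X_2=V(R)$.

Given a standard instance on $\nu$ vertices, construct such a graph with $|V(R)|\ge\nu^2$ and $O(\nu^2)$ edges. Enlarge $A$ and $B$ by $\nu$ vertices each, which adds $O(\nu^2)$ edges. Embed the bipartite standard instance between $A$ and $B$ with $s_0\in A$, and apply Lemma 3.3. ∎

*Proof of the hardness statements of Theorem 5.1.* Membership in NP is clear. If (S) or (D) holds, Lemma 5.4 or 5.5 gives all three kinds of hardness. So assume that both fail, and that (D) fails at $\ell_0$. Since (S) fails, sufficiently rich connected graphs in $\mathcal C$ contain arbitrarily large bicliques.

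*c)* We show that (C3) now fails. Otherwise take a witness $G,Q$ for some $\ell\ge\ell_0$. The graph $G-N[Q]$ has no $K_{\ell_0,\ell_0}$ subgraph. Join its two chains by a shortest path of $G$, and consider the subgraph induced by the chains and this path. It is connected and $\ell$-rich. All but at most two inner vertices of the path have degree two in it, so it has no $K_{\ell_0+2,\ell_0+2}$ subgraph. This gives (S), a contradiction.

*a)* If (C1) holds, then $\mathcal C$ contains a graph with two twin sets of size $h$ that are complete to each other. Enlarge them, embed a standard instance, and let $s$ additionally delete all edges outside that instance.

*b)* Suppose that (C2) holds, and let $p\ge1$. Some connected $G\in\mathcal C$ has an induced path $Q$ on exactly $2p\ell_0$ vertices and a biclique as large as we wish. Choose twin sets $A,B$ of size $\max\{h,\ell_0\}$ in the biclique with respect to $W=V(Q)$.

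If both sets had fewer than $p$ neighbors on $Q$, then some $\ell_0$ consecutive vertices of $Q$ would have no neighbor in $A\cup B$. This contradicts the choice of $\ell_0$. So $A$, say, has at least $p$ neighbors on $Q$. The path $Q$ and $h$ vertices of $A$ induce a graph of treewidth at most $h+1$.

Hence Lemma 5.2 applies to the following property: the graph lies in $\mathcal C$, the set $A$ is a twin set of size $h$, a path $Q$ avoids $A$, and $X_1=X_2$ is the set of neighbors of $A$ on $Q$. Call these neighbors *marked*.

We reduce from Multicolored Clique, using the selection gadgets of [8]. Let the input have $\nu$ vertices and color classes $V_1,\dots,V_k$, where $k\le\nu$. Construct a graph as above with at least $2\nu^2$ marked vertices and size $O(\nu^2)$. Enlarge $A$ by new vertices $g_0,\dots,g_k$. The graph now has $O(k\nu^2)$ edges.

Let $R$ be the initial part of $Q$ up to its $\nu^2$-th marked vertex. In the rest of $Q$, choose disjoint subpaths $Q_v$, one for each input vertex $v$. Each has marked ends and at least $\nu$ vertices.

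The graph $G_0$ consists of $g_0,\dots,g_k$, the paths $Q_v$, and two more edges for each $v\in V_i$. These are an edge $e_v$ from $g_{i-1}$ to the first vertex of $Q_v$, and an edge from the last vertex of $Q_v$ to $g_i$. The vertices of $Q_v$ delete, at most one each, the edges $e_u$ for all non-neighbors $u$ of $v$ in later classes.

A $g_0$-$g_k$ path of $G_0$ selects one vertex of each class. It is conforming exactly when the selected vertices form a clique. Lemma 3.3 now gives an equivalent instance in $\mathcal C$ with $\mu=O(k)$. ∎

**Corollary 5.6.** *On $H$-free graphs, SD-Path parameterized by $\mu$ is FPT if $H$ is a disjoint union of paths, and para-NP-hard otherwise.*

*Proof.* In the first case, $\operatorname{lip}$ is bounded. In the second, $H$ is not both a tripod and the line graph of a tripod. So (S) holds, as witnessed by one of the two families of grids in the proof of Lemma 5.4. ∎

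**Remark 5.7.** The algorithms of Theorem 5.1 work for every hereditary class, but the hardness statements fail for infinite $\mathcal F$ unless P = NP. Subdivide each edge of $M_\ell$ exactly $2^\ell$ times, and take all induced subgraphs of these graphs, over all $\ell$. This class satisfies (C3). A member that contains a cycle has $n\ge2^\ell$ vertices and feedback edge number $\operatorname{fen}\le3\ell$. The $O(2^{\operatorname{fen}}(n+m+|f|))$ algorithm of [8] is therefore polynomial on this class.

## 6 Conclusion and open problems

A bound on induced paths makes pathfinding in self-deleting graphs FPT parameterized by $\mu$, and the Ackermannian cost of this generality is unavoidable unless P = NP. On classes defined by finitely many forbidden induced subgraphs, the complexity is determined by how long induced paths coexist with chains of rings and thetas.

Theorem 5.1 classifies SD-Path only. Shortest SD-Path is NP-hard already on cactus graphs [8], so its classification must also take account of cycles with arcs of unequal length. What is that classification? Also, the algorithm of Theorem 4.3 is given the bound $d$ and uses it to stop on no-instances. Can the same running time be achieved without this information?

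## References

1. N. Alon and B. Schieber. Optimal preprocessing for answering on-line product queries. Technical Report 71/87, Tel Aviv University, 1987. arXiv:2406.06321.
2. N. Alon, R. Yuster, and U. Zwick. Color-coding. *J. ACM* 42, 1995.
3. N. H. Bshouty and A. Gabizon. Almost optimal cover-free families. arXiv:1507.07368, 2015.
4. S. Carmesin, D. Woller, D. Parker, M. Kulich, and M. Mansouri. The Hamiltonian cycle and travelling salesperson problems with traversal-dependent edge deletion. *J. Comput. Sci.* 74, 2023.
5. J. L. Carter and M. N. Wegman. Universal classes of hash functions. *J. Comput. Syst. Sci.* 18, 1979.
6. B. Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. *Inf. Comput.* 85, 1990.
7. M. Dvořák, D. Knop, M. Opler, J. Pokorný, O. Suchý, and K. Szilágyi. Density of traceable graphs. arXiv:2506.22269, 2025.
8. M. Dvořák, D. Knop, M. Opler, J. Pokorný, O. Suchý, and K. Szilágyi. Pathfinding in self-deleting graphs. *ISAAC 2025*, LIPIcs 359, article 28. arXiv:2507.12047.
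9. M. Frick and M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Ann. Pure Appl. Logic* 130, 2004.
10. A. Gabizon, D. Lokshtanov, and M. Pilipczuk. Fast algorithms for parameterized problems with relaxed disjointness constraints. *ESA 2015*. arXiv:1411.6756.
11. F. Galvin, I. Rival, and B. Sands. A Ramsey-type theorem for traceable graphs. *J. Combin. Theory Ser. B* 33, 1982.
12. T. Huynh, G. Joret, P. Micek, M. T. Seweryn, and P. Wollan. Excluding a ladder. *Combinatorica* 42, 2022. arXiv:2002.00496.
13. V. Lozin and I. Razgon. Tree-width dichotomy. *European J. Combin.* 103, 2022. arXiv:2012.01115.
14. M. Naor, L. J. Schulman, and A. Srinivasan. Splitters and near-optimal derandomization. *FOCS 1995*.
15. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8, 1984.
16. A. C. Yao. Space-time tradeoff for answering range queries. *STOC 1982*.
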